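\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\title{The dimension of the base locus of the determinant bundle on $\mathcal{SU}_C(r)$ in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

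\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$, with Jacobian $J$. Write $c_r$ for the codimension of the base locus of the determinant bundle on $\mathcal{SU}_C(r)$, and $\mathcal U_r$ for the moduli space of semistable bundles of rank $r$ and slope $g-1$. By \cite{BNR}, $c_r$ is also the codimension of the locus $\mathfrak B_r\subset\mathcal U_r$ of bundles $E$ such that
\[
h^0(E\otimes L)\ge1\quad\text{for every }L\in J.\tag{R}
\]
We find the order of magnitude of $c_r$ on every curve, and its exact value on every hyperelliptic curve, when $r$ is large.

\begin{prop}\label{A}
For every curve and every $r\ge24$ we have $c_r\le(8g-9)r+1$. There are integers $\delta$ and $m$, depending on $C$, such that
\[
c_r=\delta r+1-m\quad\text{for }r\gg0,\qquad 5g-6\le\delta\le8g-9 .
\]
\end{prop}

\begin{prop}\label{B}
Suppose that $C$ is hyperelliptic, or that $g=3$ and $NS(J)=\mathbb Z$. Then for $r\gg0$,
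\[
c_r=(6g-7)r-6g+10\quad\text{if }g\ge3,\qquad c_r=6r-5\quad\text{if }g=2 .
\]
\end{prop}

The first base points came from Raynaud's bundles $E_n$, of rank $n^g$ and slope $g/n$ \cite{R}; Popa found others \cite{Po}. By counting the stable bundles which contain a twist of $E_n$, Schneider \cite{S} obtained $c_r\le gn^{g-1}r+1-g$ when $n^g$ divides $r$. (The case $g=n=2$ must be left out, since $E_2$ then has slope $g-1$.) Arcara's direct sums \cite{A}, applied to Pauly's base points \cite{Pa}, give upper bounds in which the coefficient of $r$ is $2(g+2)(g-1)$, or $8(g-1)$ if $C$ is hyperelliptic. Proposition \ref{A} shows that the true coefficient grows linearly with $g$.

We do not determine $\delta$ for non-hyperelliptic curves of genus $g\ge4$. For a very general curve, semicontinuity gives $6g-7\le\delta\le8g-9$. Nor do we make explicit the rank from which the exact formulas hold.

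\section{Properties of the bundles satisfying (R)}

Line bundles on $C$ are written additively, $K$ is the canonical bundle and $J^d=\mathrm{Pic}^d(C)$. For a bundle $F$ we put $FN=F\otimes N$ and $F^\dagger=F^*\otimes K$, and $h_d=h_d(F)$ is the value of $h^0(FN)$ for general $N\in J^d$. Let $\cP$ be a Poincar\'e bundle normalized at a point of $C$, and let $\cH_d$, $\cR_d$ be the zeroth and first direct images of $F\otimes\cP$ on $J^d$. The sheaf $\cH_d$ is reflexive, and outside codimension $2$ its fibre at $N$ embeds in $H^0(FN)$.

We identify divisor classes on $J$ with symmetric endomorphisms. Thus $\Theta=1$, effective classes are $\ge0$, the degree on $C$ is the trace, and $c_1(\cR_d)-c_1(\cH_d)=\rk F$. We shall use the following fact:
\begin{equation}\label{idem}
\text{a nonzero class $\psi$ with $0\le\psi<2$ is equal to $1$.}
\end{equation}
Indeed, the numbers $\lambda-1$, for $\lambda$ a nonzero eigenvalue, form a Galois-stable set of algebraic integers of modulus $<1$, so they vanish. Hence $\psi$ is idempotent, and $\psi=1$ because $\Theta$ is irreducible.

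An \emph{R-bundle} is a bundle $F$ together with a saturated rank one subsheaf $\OO(-D)\subset\cH_0$, such that the corresponding sections $s_L\in H^0(FL)$, for general $L\in J$, generate $F$ generically. For general $x\in C$, the space $F_x^*$ is then a linear system in $H^0(\OO(D)\otimes\cP_x)$. If $D$ is ample, the latter spaces are the fibres of a bundle $E_D^*$, and we get a generically surjective map $E_D\to F$. For $D\equiv n\Theta$, $E_D$ is a twist of $E_n$. A nonzero quotient bundle $Q$ of $F$ is an R-bundle, and $D(F)-D(Q)$ is effective.

A bundle is \emph{minimal} if it satisfies (R) and no proper subsheaf does. This notion and its link with divisors on $J$ appear in Hein's work \cite{He}. A minimal bundle has $h_0=1$ and is generated by the $s_L$, so it is an R-bundle.

\begin{lemm}\label{flag}
Let $\Lambda,\Lambda'$ be rational maps from $J^d$, $J^{d+1}$ to Grassmannians of a vector space, with $\Lambda(L)\subset\Lambda'(L+p)$ for general $L$ and $p\in C$. If $\dim\Lambda'\le\dim\Lambda+1$, one of the two maps is constant. The same holds with $-p$ in place of $p$.
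\end{lemm}

\begin{proof}
A map invariant under the translations by $p-q$ is constant. This settles the case of equal dimensions. Suppose that the dimensions differ by one and that neither map is constant. Let $n,n'$ be their Pl\"ucker degrees on general translates of $\pm C$.

For general $L$, the spaces $\Lambda(L+p)$ and $\Lambda(L+q)$ are distinct hyperplanes of $\Lambda'(L+p+q)$. Subspaces which meet pairwise in codimension one either lie in a common space of one more dimension, or contain a common hyperplane $G$. The first case would make $\Lambda'$ constant. So, fixing $q$ and letting $p$ vary, we get a nonzero map of line bundles
\[
\Lambda(L+p)/G\longrightarrow\Lambda'(L+p+q)/\Lambda(L+q),
\]
which vanishes at $p=q$. Hence $n'<n$. The same argument for the annihilators gives $n<n'$, a contradiction.
\end{proof}

Let $F$ be an R-bundle and $x$ a general point. For general $N\in J^d$, let $\Lambda_d(N)\subset F_x$ be the span of the $s_{N-Z}(x)$, with $Z$ effective of degree $d$. Put $\rho_d=\dim\Lambda_d(N)$.

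\begin{prop}\label{deg}
Let $F$ be an R-bundle of rank $s$.
\begin{enumerate}
\item $h_d-h_{d-1}\ge\rho_d$, and $\deg F=h_{g-1}\ge\rho_0+\dots+\rho_{g-1}$.
\item $\rho_0=1$ and $\rho_{d+1}\ge\min(s,\rho_d+2)$.
\item $\chi(F)\ge1$ if $s\le3$, and $\chi(F)\ge0$ if $s=4$. If $\chi(F)<0$, then $s\ge\rho_1+2$ and $\deg F\ge5g-6$.\footnote{The case $s=3$ is incompatible with the bielliptic examples announced in the preprint \cite{Hi2}. Lemmas 4.3 and 4.5 there appear to use two linearizations of $K$ which differ by a sign.}
\item If $s\ge\rho_1+2$, then $\dim\big(\Lambda_1(L+p)+\Lambda_1(L+q)\big)\ge\rho_1+2$ for general $L,p,q$.
\end{enumerate}
\end{prop}

\begin{proof}
The evaluation of $H^0(FN)$ at $x$ has rank $h_d-h_{d-1}$, and its image contains $\Lambda_d(N)$. A map from $F$ to a line bundle of degree $g-1$ kills the general $s_L$, so it is zero. Thus $h^1(FN)=0$ for $N\in J^{g-1}$, which gives 1. If $\Lambda_d$ is constant, it equals $F_x$; so 2 follows from Lemma \ref{flag}. Assertion 3 follows from 1 and 2.

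If 4 failed, the spaces $\Lambda_1(L+p)$ would lie in a common $\Lambda'(L)$ of dimension $\rho_1+1$, or would meet pairwise in a common $\Lambda'(L)$ of dimension $\rho_1-1$. By Lemma \ref{flag}, $\Lambda'$ would be constant. As it contains $s_L(x)$, we would get $s\le\rho_1+1$.
\end{proof}

Suppose that $h_0=1$ and let $M\in J^1$ be general. The sections $\xi_M(p)=s_{M-p}$ span a subspace $U_M\subset H^0(FM)$, and $\xi_M(x)$ spans the kernel of the evaluation at a general $x$. They therefore generate a subsheaf $F_1(M)\subset F$, with
\begin{equation}\label{F1}
0\to-A_M\to U_M\otimes\OO_C\to F_1(M)\otimes M\to0 .
\end{equation}
By base change, $A_M$ is the restriction of $\OO(D)$ to $M-C$, twisted by the normalization point of $\cP$. Hence
\[
\dim U_M=\rho_1+1,\qquad\rk F_1(M)=\rho_1,\qquad\deg F_1(M)=\tr D+1-\rho_1 .
\]

\begin{lemm}\label{two}
\begin{enumerate}
\item Let $F$ be an R-bundle of rank $\ge2$ with $h_0=1$. Then $h^0(FN)=0$ for $N\in J^{-1}$ outside codimension $2$, and $\xi_M:C\to\PP(U_M)$ is birational onto its image.
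\item The R-bundles $W$ of rank $2$ with $\chi(W)=1$ are the stable bundles with these invariants. They are minimal, $D(W)\equiv2\Theta$, and $\OO(-D(W))$ is the determinant of cohomology.
\end{enumerate}
\end{lemm}

\begin{proof}
1. It suffices to show that the general $s_L$ has no zero. If its zero divisor $Z_L$ had degree $k>0$, then $L\mapsto(L-Z_L,Z_L)$ would be birational from $J$ onto a product $S\times C^{(k)}$, because $h_0=1$. Comparing irregularities, $S\subset J^{-k}$ is a point. All the $s_L$ then lie in one line subbundle, which is absurd.

2. Quotient line bundles of an R-bundle have degree $\ge g$, whence stability. Conversely a stable $W$ satisfies (R), and it is minimal by Proposition \ref{deg}.3. The sheaf $\cR_0$ is torsion, so $D\le2$. The support of $\cR_1$ has codimension $\ge2$, since its translates by $-p$ lie in that of $\cR_0$. So $\cH_1$ has rank $3$ and $c_1=-2$. It is generically generated by three sections $s_{M-p_i}$, so $3D\ge2$. By \eqref{idem}, $2-D$ is $0$ or $1$. Finally $D\ne1$, because $h^0(\OO(D)\otimes\cP_x)\ge2$.
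\end{proof}

\begin{lemm}\label{curve}
Let $F$ be an R-bundle of rank $s$ and $\gamma:C\to J$ a nonconstant map. Let $u$ be the rank generated by the $s_L$ along a general translate of $\gamma(C)$. Then $u\le\deg\gamma^*D+1$. If $(k-1)u<s$, then $F$ has a subsheaf of rank $\le ku$ and degree $\ge k$ generated by line bundles of degree $0$. In particular $s\le\rho_1\deg F\le(\deg F)^2$.
\end{lemm}

\begin{proof}
The system $F_x^*$ restricts to a space of dimension $u$ on the curve, which gives the first bound. Add up the subsheaves given by $k$ general translates. Each successive quotient, modulo torsion, is generated by line bundles of degree $0$ and receives nonzero maps from infinitely many of them. If it had degree $0$ it would be semistable, and this is impossible. So it has degree $\ge1$. For the last claim, subsheaves of $F$ have degree $\le\deg F$.
\end{proof}

Let $\delta$ be the least degree of an R-bundle with $\chi<0$. Call \emph{extremal} those which attain it, and let $m$ be the dimension of their family of isomorphism classes. Their ranks are bounded by Lemma \ref{curve}.

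\begin{prop}\label{ex}
\begin{enumerate}
\item There is an R-bundle of rank $\le8$ with $\chi=-1$, all of whose nonzero subsheaves have $\chi<0$. Hence $5g-6\le\delta\le8g-9$.
\item An extremal bundle is minimal, and all its nonzero subsheaves have $\chi<0$.
\end{enumerate}
\end{prop}

\begin{proof}
1. It suffices to find an R-bundle of rank $\le8$ with $\chi<0$. Indeed, take one of least rank and enlarge it until $\chi=-1$. A subsheaf with $\chi\ge0$ would give a quotient of smaller rank with $\chi<0$. For $g=2$ take the quotient of $E_3$ by the subbundle spanned by two general $s_L$. For $g=3$ take $E_2$.

Let $g\ge4$. Let $S$ be the space of forms $\sum_{0\le i<j\le5}a_{ij}z_iz_j$ which are invariant under simultaneous translation of the $z_i$ and have $a_{45}=0$. Its dimension is $15-6-1=8$. The subspace $S_i$ of forms divisible by $z_0-z_i$ has dimension $3$ for $i=1,2,3$, and $2$ for $i=4,5$. The subspace $S_6$ of forms not involving $z_0$ has dimension $4$.

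Choose general points $x_1,\dots,x_6$ and $N\in J^g$. Let $F\subset S^*\otimes(N+x_6)$ be the sheaf of sections whose value at $x_i$ annihilates $S_i$ for each $i$. Then $\chi(F)=16-17=-1$. For general $L$, write $N+L=\OO(Z)$ with $Z$ effective, and take a nonconstant function $z\in H^0(\OO(Z+x_6))$. Then
\[
s_L(x)(P)=P\big(z(x),z(x_1),\dots,z(x_5)\big),\qquad P\in S,
\]
defines a section of $FL$. The space of maps $C\to\PP^1$ is smooth at $z$, with tangent space $H^0(\OO(2Z+2x_6))$ of dimension $g+3\ge7$. So evaluation at seven general points is dominant. It follows that the $s_L(x)$ span $S^*$.

2. A subsheaf with $\chi\ge0$ would give a quotient with $\chi<0$ and degree $<\delta$. So a minimal subsheaf has $\chi<0$, hence degree $\ge\delta$. But proper subsheaves of an R-bundle have smaller degree.
\end{proof}

\section{Proof of Proposition \ref{A}}

We begin with two known inequalities. Products of subspaces of a field denote linear spans of products.

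\begin{lemm}[C. Lecouvey \cite{L}, after Pl\"unnecke and Ruzsa]\label{PR}
Let $A,B$ be nonzero finite-dimensional subspaces of a field extension. If $\dim AB\le\alpha\dim A$, then $\dim B^j\le\alpha^j\dim A$ for all $j\ge1$.
\end{lemm}

\begin{lemm}[D. Hanes \cite{Ha}]\label{Hanes}
Let $I$ be a proper ideal of finite colength $\ell(I)$ in a local ring of a smooth complex surface. If $I$ has $\mu$ generators, its multiplicity satisfies $e(I)\le2(1-1/\mu)\ell(I)$.
\end{lemm}

\begin{proof}
Reduce modulo a large prime, preserving $e(I)$ and $\ell(I)$. For $q$ a power of this prime, the Frobenius power $I^{[q]}$ has colength $q^2\ell(I)$ and has $\mu$ generators in $I^q$. So $\ell(I^{q+t})\le q^2\ell(I)+\mu\ell(I^t)$. Take $t=\lfloor q/(\mu-1)\rfloor$ and let $q\to\infty$.
\end{proof}

\begin{lemm}\label{count}
Let $Y\subset\mathcal U_r$ be an irreducible variety of stable bundles. If the general $E\in Y$ contains a member $G$ of a given $n$-dimensional family of bundles, then
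\[
\codim Y\ge r\deg G+\dim\End G-n .
\]
\end{lemm}

\begin{proof}
For some $G$, the bundles of $Y$ containing $G$ form a locus of dimension $\ge\dim Y-n$. By generic smoothness, its general tangent space lies in the kernel of the surjection $\Ext^1(E,E)\to\Ext^1(G,E)$. The target has dimension $r\deg G+\dim\Hom(G,E)$.
\end{proof}

The next statement says that the large components of $\mathfrak B_r$ come from small bundles.

\begin{prop}\label{big}
Fix an integer $\kappa>0$ and put $\kappa'=2\kappa+g$. Let $r\gg0$, let $Y\subset\mathfrak B_r$ be an irreducible variety of stable bundles with $\codim Y\le\kappa r$, and let $E\in Y$ be very general. Then $E$ or $E^\dagger$ contains a minimal subsheaf of degree $\le\kappa'$.
\end{prop}

\begin{proof}
Bundles of rank $u$ and degree $d$ generated by line bundles of degree $0$ are modifications of sums of $u$ such line bundles. They depend on at most $ug+ud$ parameters. By Lemma \ref{count},
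\begin{equation}\label{small}
\text{such a subsheaf of $E$ or $E^\dagger$ has $d\le\kappa'$ as soon as $u\le r/2$.}
\end{equation}
So we assume that all minimal subsheaves of $E$ and $E^\dagger$ have rank $>r/2$, and seek a contradiction. Implied constants, and positive constants denoted $c$, do not depend on $r$.

\emph{Step 1: an auxiliary bundle.} Let $L\in J$ be arbitrary, and let $u$ be the rank generated by $H^0(EL)$. Lemma \ref{count} for $(-L)^{\oplus u}$ gives $u^2\le\kappa r+g$. By \eqref{small}, $h^0(EL)\le u+\kappa'=O(\sqrt r)$.

Perform $h_0(E)-1$ general lower modifications of $E$, and then $h_0(E)$ general upper ones. We obtain a bundle $E'$ with $\chi(E')=h_0(E')=1$ and $h^0(E'L)=O(\sqrt r)$ for all $L$. It shares a minimal subsheaf $F$ with $E$. The class $D=D(F)$ satisfies $D\le r$, because $r-D=c_1(\cR_0(E'))$ is effective.

By \eqref{small}, the integer $u$ of Lemma \ref{curve} exceeds $r/(2\kappa'+2)$ for every $\gamma$. So $\rho_1(F)\ge cr$. Moreover the quadratic form $\psi\mapsto\deg(\psi^*D|_C)=\tr(\psi'D\psi)$, where $'$ is the Rosati involution, is $\ge cr$ on the nonzero elements of the lattice $\End(J)$. Its eigenvalues with respect to $\tr(\psi'\psi)$ are those of $D$, so they are $\le r$. Minkowski's lower bound for its determinant now gives $D\ge cr$.

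\emph{Step 2: few products.} Let $t_L\in H^0(E^\dagger(-L))$ be the sections of a minimal subsheaf of $E^\dagger$. The function $h^0(EL)$ is constant on a dense open subset of $Y\times J$. So $T_EY$ is orthogonal to the tensors $s_L\otimes t_L\in H^0(\mathcal End\,E\otimes K)$, and these span a space of dimension $\le\kappa r$. Evaluate at a general $x$. We get two linear systems on $J$, of dimensions $>r/2$, whose product has dimension $\le\kappa r$. By Lemma \ref{PR},
\begin{equation}\label{doubling}
\dim(F_x^*)^j=O(r)\quad\text{for each fixed }j .
\end{equation}

\emph{Step 3: passing to derivatives.} Take $N\in J^2$ general, and map $\Sigma=C\times C$ to $J$ by $(p,q)\mapsto N-p-q$. View $s_{N-p-q}$ as an element $\sigma\in H^0(E'N)\otimes\CC(\Sigma)$, and let $\cV\subset\CC(\Sigma)$ be the span of its coordinates. We claim that
\begin{equation}\label{upper}
\dim\cV^2=O(r^{7/5}).
\end{equation}

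Trivialize $E'N$ over $\CC(C)$, and let $V\subset\CC(C\times\Sigma)$ be the $\CC(C)$-span of the $r$ components of $\sigma$. Over $\CC(C)$ we have $\dim V\ge\rho_1\ge cr$, and $\dim V^j=O(r)$ by \eqref{doubling}. Let $\partial$ be a nonzero derivation of $\CC(C)$, extended by zero on $\CC(\Sigma)$. Put $k=g+2$. For a subspace $A$, let $A^{(k)}$ be the span of its derivatives of order $\le k$. Line subbundles of $E'$ have degree $\le g$, so a section of $E'N$ is determined by its $k$-jet at a point. Hence $\cV\subset V^{(k)}$.

Put $j=5k$ and choose $n=O(r^{1/j})$ with $\binom{n+j-1}{j}\ge\dim V$. Let $B$ be spanned by the monomials of degree $j$ in general elements $v_1,\dots,v_n$ of $V$. Choose $\dim V$ points of $\Sigma$ imposing independent conditions on $V$. The $v_i$ send them to general points of affine $n$-space, so $\dim B\ge\dim V$.

Let $A$ be spanned by $1$ and the $\partial^iv_l/v_l$ with $i\le k$. For a monomial $b\in B$ and $v\in V$, Leibniz's rule applied to $v=b^{-1}\cdot bv$ gives
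\[
B\,V^{(k)}\subset A^k\,(V^{j+1})^{(k)} .
\]
The right side has dimension $O(n^kr)=O(r^{6/5})$. By Lemma \ref{PR}, $\dim(V^{(k)})^2=O(r^{7/5})$. This proves \eqref{upper}.

\emph{Step 4: many points.} Put $U=H^0(E'N)^*$. Let $\cB$ be the bundle on $\Sigma$ with fibres $H^0(E'N|_{p+q})$. There is an exact sequence
\[
0\to\cB^*\to U\otimes\OO_\Sigma\to\cG\to0,
\]
where $\cG$ has rank one and fibres $H^0(E'(N-p-q))^*$. Its torsion-free quotient is $I\cL$, where $I$ is an ideal of finite colength with $O(\sqrt r)$ local generators. The line bundle $\cL$ is the pull-back of $\OO(D)$, twisted by a fibre of each projection. So $\cL$ is nef, of degree $O(r)$, and $(\cL\cdot\cL)\ge cr^2$. The image of $U$ in $H^0(\cL)$ is $\cV$.

The bundle $\cB$ is an extension of $p_1^*(E'N)$ by $p_2^*(E'N)(-\Delta)$, and all slopes of $E'N$ are $\le g+2$. By the K\"unneth formula and restriction to $\Delta$, there is a very ample $\cM$, independent of $r$, such that $\cM$, $\cB^*\otimes\cM$ and $\cB^{*\otimes2}\otimes\cM$ have no higher cohomology. We also take $\cM\otimes K_\Sigma^{-1}$ ample. Then $H^1(\cG\otimes\cM)=0$, hence $H^1(I\cL\otimes\cM)=0$, and
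\[
\ell(I)\le\chi(\cL\otimes\cM)=\tfrac12(\cL\cdot\cL)+O(r).
\]
Let $\alpha,\beta\in U$ be general, and let $\Gamma$ be the set of their common zeros outside the base locus of $\cV$. These zeros are simple, and $\cG$ is invertible near them. By Lemma \ref{Hanes},
\[
\#\Gamma=(\cL\cdot\cL)-\sum_ze(I_z)\ge cr^{3/2}.
\]

\emph{Step 5: these points are independent.} Put $\mathcal A=\cB^*\oplus\OO^2$, mapping to $U\otimes\OO$ by means of $\alpha,\beta$. Consider the complex
\[
\textstyle\bigwedge^2\mathcal A\otimes\cM\to\mathcal A\otimes U\otimes\cM\to S^2U\otimes\cM
\]
in degrees $-2,-1,0$. Since $\rk\mathcal A=\dim U+1$, it is exact wherever $\mathcal A\to U\otimes\OO$ is onto. So the points of $\Gamma$ are isolated in its support, and its hypercohomology $\mathbb H^0$ surjects onto $H^0(\cL^2\otimes\cM|_\Gamma)$. By the vanishings above, $S^2U\otimes H^0(\cM)$ surjects onto $\mathbb H^0$. Therefore $\#\Gamma\le h^0(\cM)\dim\cV^2$. This contradicts \eqref{upper} for large $r$.
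\end{proof}

Conversely we produce base points by extensions, as in \cite{S}.

\begin{lemm}\label{stable}
Let $F$ have rank $s$ and $\chi(F)=-k$, and suppose that all its nonzero subsheaves have $\chi<0$. Let $r>s+k+2k(s-1)$, and let $G$ be very general of rank $r-s$ with $\chi(G)=k$. Then a general extension $0\to F\to E\to G\to0$ is stable, and $h_0(E)=h_0(F)$.
\end{lemm}

\begin{proof}
Let $0\ne A\subsetneq E$ be a subbundle with $\chi(A)\ge0$. Put $A'=A\cap F$, $A''=A/A'$, $B=E/A$, $B'=F/A'$ and $B''=G/A''$. Then $A''\ne0$ and $\chi(A'')\ge0$.

Since $G$ is very general, its Quot schemes have the expected dimension, by generic smoothness. So $A''$ depends on
\[
\chi(A'',B'')=\rk A''\,\chi(B'')-\rk B''\,\chi(A'')-(g-1)\rk A''\rk B''\ \ge0
\]
parameters. This inequality forces $\rk B''\le k$ and $\chi(A'')\le k$, so $\chi(A')\ge-k$. The slopes of $A'$ are then $\ge g-1-k$, and those of $B'$ are $\le g-2+k$. Thus $A'$ depends on at most $\dim\Hom(A',B')\le2k(s-1)\rk B$ parameters.

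The class of $E$ lies in the kernel of the surjection $\Ext^1(G,F)\to\Ext^1(A'',B')$. As $\chi(B)\le0$, such classes have codimension at least
\[
-\chi(A'',B)-2k(s-1)\rk B\ \ge\ \big(r-s-k-2k(s-1)\big)\rk B>0 .
\]
Finally, for general $L$ we have $h^0(GL)=k$, and $(-L)^{\oplus k}\to G$ is injective. So the coboundary $H^0(GL)\to H^1(FL)$ is a general linear map, hence injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Take $F$ as in Proposition \ref{ex}.1. For $r\ge24$, Lemma \ref{stable} shows that the determinantal locus of stable $E$ with $\Hom(F,E)\ne0$ is nonempty. It lies in $\mathfrak B_r$ and has codimension at most $1-\chi(F,E)\le(8g-9)r+1$.

Now let $r\gg0$, and let $F$ run over an $m$-dimensional family of extremal bundles. The extensions of Lemma \ref{stable} have $h_0=1$, so they determine $F$. They form a locus of dimension $m-\chi(G,E)=m+r^2(g-1)-r\delta$. Hence $c_r\le\delta r+1-m$.

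For the reverse inequality, take first a component $Y$ of the stable part of $\mathfrak B_r$ with $\codim Y\le(\delta+1)r$. Up to the involution $E\mapsto E^\dagger$, Proposition \ref{big} and Lemma \ref{curve} give a minimal $F\subset E$ of bounded rank and degree. Stability gives $\chi(F)<0$. By Lemma \ref{count}, $\codim Y\ge\delta r+1-m$ if $F$ is extremal, and $\codim Y\ge(\delta+1)r-O(1)$ otherwise.

A strictly semistable point of $\mathfrak B_r$ has a stable factor in some $\mathfrak B_a$, and $a\ge4$ by Proposition \ref{deg}.3. Such points have codimension at least $2a(r-a)(g-1)-1$, plus the codimension of the stable part of $\mathfrak B_a$. For $a\le r-4$ this is $\ge8(g-1)r-O(1)$. For $r-3\le a<r$ it is $\ge(\delta+2)r-O(1)$. Since $\delta\le8g-9$, both exceed $\delta r+1-m$.
\end{proof}

\section{Proof of Proposition \ref{B}}

We have to compute $\delta$ and $m$. Until the final proof, $C$ is hyperelliptic, with involution $\iota$ and pencil $H$. Translates of $C$ are then also translates of $-C$. For general $M\in J^1$ and $p,q\in C$, put
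\[
M'=M-p+q,\quad L=M-p,\quad L'=M-\iota q,\quad N=M+q,\quad N'=M+\iota p .
\]
Both curves $M-C$ and $M'-C$ pass through $L$ and $L'$. Both lie on the surfaces $N-C-C$ and $N'-C-C$.

\begin{lemm}\label{low}
An R-bundle $F$ with $\chi(F)<0$ has $\rho_1\ge4$ and $\deg F\ge6g-7$. If $g\ge3$ and $\deg F=6g-7$, then $\rk F=\rho_2=6$, $\rho_1=4$ and $(h_0,h_1,h_2)=(1,5,11)$.
\end{lemm}

\begin{proof}
The spaces $\Lambda_1(M)$ and $\Lambda_1(M')$ share the independent vectors $s_L(x)$ and $s_{L'}(x)$. Proposition \ref{deg} gives $2\rho_1-2\ge\rho_1+2$, so $\rho_1\ge4$ and $\deg F\ge1+4+6(g-2)$. If $g\ge3$, equality gives the stated values of $\rho_d$ and $h_d$. Then $\Lambda_2(N)=\Lambda_1(M)+\Lambda_1(M')=\Lambda_2(N')$. So $\Lambda_2$ is constant, and $\rk F=6$.
\end{proof}

Assume now $g\ge3$. The following construction is a variant of the rank four construction of Hitching \cite{Hi} and Pauly \cite{Pa}. Let $W$ be stable of rank $2$ with $\chi(W)=1$. The space $\Ext^1(W,\iota^*W^\dagger)$ is dual to $H^0(W\otimes\iota^*W)$, which has dimension $4g$. The involution given by $\iota$ and the exchange of factors has trace $2g+2$ on the latter space, by the holomorphic Lefschetz formula. So the annihilator $X_W$ of the invariant sections has dimension $g-1$.

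\begin{lemm}\label{constr}
For every plane $\Pi\subset X_W$, the universal extension
\[
0\to\iota^*W^\dagger\otimes\Pi^*\to F\to W\to0
\]
is extremal. In particular $\delta=6g-7$.
\end{lemm}

\begin{proof}
For general $L$, the obstruction to lifting $s_L\in H^0(WL)$ is the pairing of $\Pi$ with the invariant section $s_L\otimes\iota^*s_L$. It vanishes, so $h_0(F)=1$. The minimal subsheaf $F_0\subset F$ surjects onto $W$. The kernel $A$ is nonzero, so $\chi(A)\le-\frac12\rk A<0$ by semistability. If $\chi(A)=-1$, then $\chi(F_0)=0$, so $\rk F_0\ge4$. Then $A$ is $\iota^*W^\dagger$ tensored with a line of $\Pi^*$, and a nonzero class of $\Pi$ splits, which is absurd. Thus $\chi(F_0)<0$. Lemma \ref{low} gives $\deg F_0\ge6g-7$, which forces $F_0=F$.
\end{proof}

\begin{prop}\label{struct}
Let $F$ be extremal. Then $D\equiv2\Theta$, and $\cK=\cR_0^*$ is isomorphic to $\OO(-D')\otimes\CC^2$ with $D'\equiv2\Theta$. Each $u\in\PP^1$ thus defines a subbundle $F_u^\dagger\subset F^\dagger$, spanned by the corresponding sections of the $F^\dagger(-L)$. The quotients $F_u$ of $F$ have rank $4$ and $\chi=0$. For $u\ne v$ we have $F=F_u\times_WF_v$, with $W$ stable of rank $2$ and $\chi(W)=1$.
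\end{prop}

\begin{proof}
\emph{Step 1: the class $D$.} The sheaf $\cR_1$ is torsion. Let $\varepsilon\ge0$ be its class, so that $c_1(\cH_1)=\varepsilon-6$. As in Lemma \ref{two}, $\cR_2$ vanishes in codimension one. Five sections $s_{M-p_i}$ generate $\cH_1$ generically, so
\begin{equation}\label{five}
5D+\varepsilon\ge6 .
\end{equation}
Fix $p,q$ and let $(M,x)$ vary in $J^1\times C$. By \eqref{F1}, the sheaves $F_1(M)$ form the family $\big(\cH_1(M)/\cH_0(M-x)\big)\otimes\cP^{-1}$. Consider the generically exact complex
\[
\langle s_L\rangle\oplus\langle s_{L'}\rangle\to F_1(M)\oplus F_1(M')\to F .
\]
Its first map is fibrewise injective in codimension one. For general $M$ this is the trisecant lemma for the birational curve $\xi_M$ in $\PP^4$. At the general point of a divisor of $J^1$, one of $M,M'$ avoids any proper closed set fixed before $p,q$; say $M$ does. Then $\xi_M$ is nondegenerate, and $s_{M-p},s_{M-\iota q}$ are independent by Lemma \ref{two}.1. They remain so modulo $\xi_M(x)$ for general $x$.

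The cokernel $\mathcal T$ of the complex therefore has class $12-2\varepsilon-4D$ along $J^1$, and degree $6g-1-2\tr D$ along $C$. Both $F_1(M)$ and $F_1(M')$ lie in the subsheaf generated by $H^0(FN)$. So in codimension one $\mathcal T$ surjects onto a twist of the pull-back of $\cR_1$ by $N-x$. The same holds for $N'-x$, and the two supports have no common divisor. Hence
\[
12-2\varepsilon-4D\ge2\varepsilon,\qquad6g-1-2\tr D\ge2\tr\varepsilon .
\]
So $\psi=3-D-\varepsilon$ is $\ge0$ and nonzero. We have $\psi\le3-D$, and $\psi\le4D-3$ by \eqref{five}. Thus $\psi\le9/5$, and $\psi=1$ by \eqref{idem}. It follows that $1\le D\le2$. Since $D\ne1$, \eqref{idem} gives $D=2$, and $\varepsilon=0$.

\emph{Step 2: a symmetry.} Write $A_M=2M+K+H-c$, with $c\in J^1$ fixed. For $a\in J^{g-1}$ put $\Theta_a=\{L:h^0(L+a)>0\}$; it cuts the class $M+a$ on $M-C$. As $\OO(D)\otimes\cP_x$ restricts to $A_M-x$, it equals $\OO(\Theta_a+\Theta_b)$ with $a+b=K+H-c-x$. Theta functions of order two are even, that is, invariant under $L\mapsto K-a-b-L$. Hence
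\begin{equation}\label{even}
s_{M-p}(x)\ \text{ is proportional to }\ s_{(c+x-M)-\iota p}(x).
\end{equation}
In particular $\Lambda_1(M)=\Lambda_1(c+x-M)$ in $F_x$. Let $|M;Z|$ be the system of divisors residual to $Z$ in the hyperplane sections of $\xi_M$. Evaluation at $y$ is the projection from $\xi_M(y)$, so \eqref{even} also gives, for general $M$ and $y$,
\begin{equation}\label{adj}
|M;y|=\iota\,|c+y-M;y| .
\end{equation}

\emph{Step 3: the sheaf $\cK$.} Its general fibre is $\cK_L=\Hom(F,K-L)$, of dimension $2$. Since $\varepsilon=0$, the evaluation of $\cK_L$ at $x$ is injective outside codimension $2$ in $J\times C$. By the residue theorem, its image annihilates $\Lambda_1(L+x)=\Lambda_1(c-L)$. Comparing ranks and degrees, we get for general $M$ an exact sequence
\[
0\to F_1(M)\to F\to(K-c+M)\otimes\cK_{c-M}^*\to0 .
\]
So $F_1(M)$ is a subbundle, and $h^0(F(M-x))=1$ for all $x$. Thus $\cR_0$ has no torsion in codimension one, and $c_1(\cK)=-4$.

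On $J^1\times C$, the pull-backs of $\cK$ by $M-x$ and by $c-M$ are both twists of the saturated annihilator $\Lambda_1^\perp\subset F^*$. Indeed this holds in codimension one, and the sheaves are reflexive. Therefore $\mathcal End\,\cK$ is translation invariant, and trivial on the curves $M-C$. A homogeneous bundle is a sum of twists of unipotent bundles by elements of $\mathrm{Pic}^0$ \cite{M1}, and restriction to $C$ is injective on $\mathrm{Pic}^0$ and on $H^1(\OO)$. So $\mathcal End\,\cK$ is trivial, and $\cK=\OO(-D')\otimes\CC^2$.

\emph{Step 4: alternating forms.} Let $k=2$ or $3$, let $P\in J^k$ be general, and let $\tau$ be a linear form on
\[
T_k=H^0(FP)\big/H^0(H)\cdot H^0(F(P-H)).
\]
The section $\tau(s_{P-p_1-\dots-p_k})$ on $C^k$ vanishes on the divisors $p_j=\iota p_i$. Remove these divisors and add the diagonals. By the formula for $A_M$ and the seesaw principle, we obtain
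\[
\beta_\tau\in H^0\big(2P+K+(2-k)H-c\big)^{\otimes k}.
\]
It is alternating, because its divisor is symmetric with odd multiplicity along the diagonals.

For fixed $Z=p_1+\dots+p_{k-1}$, its divisor in $p_k$ belongs to $Z+|P-Z;\iota Z|$. Apply \eqref{adj} once if $k=2$, and twice if $k=3$. This system consists of hyperplane sections of a fixed curve in $\PP^4$: the curve $\eta=\xi_{c-L}\circ\iota$ if $P=L+H$, and the curve $\xi_M$ if $P=M+H$. So $\beta_\tau$ lies in $\bigwedge^2U_{c-L}^*$, respectively in $\bigwedge^3U_M^*$.

Take $k=3$, $t\in\cK_{c-M}$ and $\tau=t(x)$. Then $\beta_\tau(x,\cdot,\cdot)=0$. As $x$ varies, $\beta_{t(x)}$ is a section of $\bigwedge^3(F_1(M)\otimes M)^*\otimes A_M=F_1(M)\otimes M$, that is, an element $w_t\in U_M$. So
\[
\beta_{t(x)}=\det(w_t,\xi_M(x),\cdot,\cdot,\cdot).
\]
Now fix a general $L$, put $M=L+y$, and set $p_1=y$. By \eqref{adj}, $U_M/\xi_M(y)$ is identified with $U_{c-L}/\eta(\iota y)$. The form with $k=2$ attached to $t(x)$ is then proportional to
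\begin{equation}\label{det}
\det(w_t,\eta(\iota y),\eta(x),\cdot,\cdot),
\end{equation}
with $w_t$ independent of $x$. Since $\rho_2=6$, the map $\tau\mapsto\beta_\tau$ is injective on $s_L(x)^\perp\subset F_x^*$. So the $w_t$ fill a plane modulo $\eta(\iota y)$.

As $\dim T_2=9<10$, some nonzero $\varpi\in\bigwedge^2U_{c-L}$ is killed by all the $\beta_\tau$. By \eqref{det}, $\varpi\wedge w_t\wedge\eta(\iota y)=0$ for all $t$. So $\varpi$ is decomposable modulo the general $\eta(\iota y)$, and therefore $\varpi\wedge\varpi=0$. Write $\varpi=w_1\wedge w_2$. The plane of the $w_t$ is the image of $\langle w_1,w_2\rangle$, and
\begin{equation}\label{plane}
\Lambda_1(L+y)^\perp=\langle w_1,w_2\rangle\wedge\eta(\iota y)\wedge\eta(x)\ \subset\ \textstyle\bigwedge^3U_{c-L}.
\end{equation}

\emph{Step 5: conclusion.} Let $y$ vary. Then \eqref{plane} is an injection from two copies of a line bundle of degree $-2g$ into the restriction of $\OO(-D')\otimes\CC^2$, which has the same degree. So it is given by a constant matrix. For each $u\in\PP^1$, the corresponding vectors lie in one space $w\wedge\eta(x)\wedge U_{c-L}$, of dimension $3$. The R-bundle $F_u^\dagger$ thus has $\rho_1\le3$, and the first inequality in the proof of Lemma \ref{low} shows that its rank is $\le4$. Since $F_u$ is also an R-bundle, Proposition \ref{deg}.3 gives $\rk F_u=4$ and $\chi(F_u)=0$.

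The spaces $\Lambda_1(M)$ have no common nonzero vector, since $\Lambda_1(M)\cap\Lambda_1(M')$ is a general chord of a nondegenerate space curve. So $F_u^\dagger+F_v^\dagger$ has rank $6$, and $W^\dagger=F_u^\dagger\cap F_v^\dagger$ has rank $2$ and $\chi\ge-1$. But $W$ is an R-bundle, so $\chi(W)\ge1$. Hence $\chi(W)=1$ and $F_u^\dagger+F_v^\dagger=F^\dagger$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
By Proposition \ref{A}, it suffices to show that $(\delta,m)$ equals $(6g-7,6g-9)$ if $g\ge3$, and $(6,6)$ if $g=2$.

\medskip
\emph{1. Hyperelliptic curves of genus $g\ge3$.} In Lemma \ref{constr}, each line of $\Pi$ defines a rank $4$ quotient of $F$ with $\chi=0$ and $D\equiv2\Theta$. It gives a line subsheaf of $\cK$ of class $\ge-2$, so these quotients are the $F_u$. Hence $F$ determines $W$ and $\Pi$, and
\[
m\ge(4g-3)+2(g-3)=6g-9 .
\]

Conversely, fix $W$ and consider the quotients $F_u\to W$ arising in Proposition \ref{struct}. By Lemma \ref{two}.2 they all have $\OO(D)=\OO(D(W))$. For general $M$ we get subspaces
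\[
U_M(W)^*\subset U_M(F_u)^*\subset H^0(A_M)
\]
of dimensions $3$, $4$, $g+2$, that is, a point of $\PP^{g-2}$. This point determines $F_u$. Indeed $U_{c+y-M}(F_u)^*$ is spanned by $U_{c+y-M}(W)^*$ and by its own sections vanishing at $y$, which \eqref{adj} determines. Iterating, we recover $U_{M_1}(F_u)^*$ for general $M_1$. If two quotients share these spaces, the diagonal sections of their direct sum generate an R-bundle with $\rho_1=3$. It has rank $4$, so the two quotients coincide. Counting the triples $(F,u,v)$ now gives $m+2\le(4g-3)+2(g-2)$. So $m=6g-9$.

\medskip
In the remaining cases $F$ is extremal, and $Q$ is the quotient of $F$ by the saturation of $F_1(M)$. By Proposition \ref{deg}, $\rk Q\ge2$ and $\deg Q\ge2g-1$. If $\deg Q=2g-1$, then $\rk Q=2$ and $D(Q)\equiv2\Theta$. We use Mukai's description of $E_D$ as the restriction of a simple semi-homogeneous bundle $\mathcal E$ on $J$, of slope $D^{-1}$ and with $h^0(\mathcal E)=1$ \cite{M1,M2}.

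\medskip
\emph{2. Genus $3$ with $NS(J)=\mathbb Z$.} For $D\equiv2\Theta$, the bundle $E_D$ has rank $8$ and degree $12$, and $E_D\simeq E_D^*\otimes N$ for some $N\in J^3$. So a subbundle $G\subset E_D$ of rank $u\le3$ corresponds to a quotient $G^*\otimes N$, and $\deg G\le u-1$ by Proposition \ref{deg}.3. Hence $\chi(E_D/G)\ge u-3$. The quotients with $\chi<0$ have rank $\ge5$, so they have degree $\ge11$. Equality holds exactly when $G^*\otimes N$ is stable of rank $2$ and degree $5$. By Lemma \ref{two}.2, these form a family of dimension $9$ as $D$ varies.

It remains to exclude an extremal $F$ with $D\equiv n\Theta$ and $n\ge3$. Since $\deg F\le11$, we have $\rho_1\le4$, and $5\le\deg Q\le11-(3n+1-\rho_1)$. So $n=3$, $\rho_1=4$, $\deg Q=5$, and $F_1(M)$ is saturated. By \eqref{F1}, $\det Q=M+\text{constant}$. The effective divisor $D-D(Q)$ is therefore a general translate of $\Theta$, that is, of the surface $-C-C$. Along it, $s_L$ lies in $F_1(M)$. So $\rho_2\le4$, a contradiction.

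\medskip
\emph{3. Genus $2$.} The bundle $E_3$ shows that $\delta\le6$. Put $\nu=\tr D$. We have $\nu=h^0(A_M)\ge\rho_1+1\ge5$ and $\rho_1\le\delta-1$, so $3\le\deg Q\le2\delta-2-\nu$. If $\nu=2\delta-5$, then $\deg Q=3$. The divisor $D-D(Q)$ then contains $M-C$, and the residual divisor has degree $\nu-6=\pm1$ on $C$, which is impossible by \eqref{idem}. So $\delta=6$ and $\nu\le6$. As $7\le\rk F\le D^2/2\le\nu^2/4$, we get $\nu=6=\deg E_D$. Thus $F=E_D/G$ with $\deg G=0$ and $\rk G\le2$, and $\rk G=2$ only if $D\equiv3\Theta$.

The eigenvalues of $D$ exceed $1$, so the twists of $\mathcal E(-C)$ by $\mathrm{Pic}^0(J)$ have $H^0=H^1=0$. Hence $h^0(E_DL)=1$ for every $L$, and the case $\rk G\le1$ gives at most $4$ parameters.

Let $\rk G=2$. We claim that the image of some $s_L\in H^0(E_DL)$ in $H^0(FL)$ is zero. Suppose not. The degree bounds for $Q$ give $\rho_1=5$, and show that $F_1(M)$ has colength $\le1$ in its saturation. No divisor has degree $1$ on $C$, so $h^0(FL)=1$ outside a finite set. Riemann--Roch for the dual of the cohomology complex of $F$ then gives, for $\cK=\cR_0^*$,
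\[
\rk\cK=2,\qquad c_1(\cK)=-4\Theta,\qquad\mathrm{ch}_2(\cK)\ge9>c_1(\cK)^2/4 .
\]
By Bogomolov's inequality, $\cK$ contains some $\OO(-D')$ with $D'\cdot C\le3$. Line bundles in the class of $D'$ have at most two sections, so we get an R-subbundle of $F^\dagger$ of rank $\le2$. It has $\chi\ge1$, so $F$ has a quotient of rank $\le2$ with $\chi<0$. This is absurd, and the claim follows.

So $G$ is an extension of two line bundles $-L_1\subset E_D$ and $-L_2\subset E'=E_D/(-L_1)$ of degree $0$. The bundle $E'$ is extremal, so $h^0(E'L_2)=1$ for general $L_2$. Moreover $h^0(E'L_2)\le2$ for $L_2\ne L_1$, and $h^0(E'L_1)\le3$. Thus $G$ depends on at most $4$ parameters, and the sums $(-L_1)\oplus(-L_2)$ attain this bound. Adding $2$ parameters for $\OO(D)$, we find $m=6$.
\end{proof}

\end{document}
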